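# A short proof that 1-subdivisions of transitive tournaments have linear Ramsey number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short deterministic proof that every tournament on $5k^2$ vertices contains the 1-subdivision of the transitive tournament on $k$ vertices. One further paragraph lowers the bound to $k^2+6k-6$. This improves the bound $(2+o(1))k^2$ of Draganić, Munhá Correia, Sudakov and Yuster.

## 1. Introduction

The *oriented Ramsey number* $\vec r(H)$ of an acyclic digraph $H$ is the least $n$ such that every $n$-vertex tournament contains a copy of $H$. Let $H_k$ be the 1-subdivision of the transitive tournament on $k$ vertices. It consists of *branch vertices* $v_1,\dots,v_k$ and, for each $a<b$, a path $v_a\to x_{ab}\to v_b$ through a new vertex $x_{ab}$. Counting vertices gives $\vec r(H_k)\ge\binom{k+1}{2}$.

**Previous results.** Girão, Popielarz and Snyder [2] proved that $\vec r(H_k)=O(k^2\log^3k)$ and conjectured that $\vec r(H_k)=O(k^2)$. Kim, Lee and Seo [3] proved that $\vec r(H_k)=O(k^2\log\log k)$. Both proofs decompose an auxiliary graph by growing balls in it.

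Draganić, Munhá Correia, Sudakov and Yuster [1] then proved the conjecture, showing that $\vec r(H_k)\le(2+o(1))k^2$. To our knowledge, theirs is both the best previous bound and the simplest previous proof. They choose the branch vertices at random and control the number of poorly connected pairs at all scales simultaneously. This takes a variance computation, Chebyshev's inequality along a geometric sequence of scales, a Chernoff bound and a deletion step.

**What is new.** Our main contribution is a simpler proof of the following statement, which implies both the main theorem of [3] and the conjecture of [2].

**Theorem 1.** *For every $k\ge1$, we have $\vec r(H_k)\le 5k^2$.*

The proof adds the branch vertices greedily, one at a time. It uses no probability, graph decomposition or asymptotic estimate. Its only input is that the average in-degree and the average out-degree of an $m$-vertex tournament are both $(m-1)/2$.

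The obstacle to a greedy proof is that the order of the existing branch vertices may leave no position in which a new one can be inserted. The new idea is to join the branch vertices in *both* directions whenever possible. This at most doubles the number of vertices used. In return, it lets us re-sort the branch vertices at every step by their out-degree into the unused set. A new vertex can then be inserted according to its own out-degree.

Choosing the new vertex more carefully gives a bound that is asymptotically half that of [1].

**Theorem 2.** *For every $k\ge1$, we have $\vec r(H_k)\le k^2+6k-6$.*

**Borrowed ideas.** Comparing vertices by their out-degrees and by the differences of their out-neighbourhoods goes back to [2]. Lemma 3 below is a variant of an elementary observation in [1, Section 2]. The proof of Theorem 2 also uses a triangle inequality, as in [3], and treats the worst-connected pairs first, as in [1]. Everything we use is proved here.

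## 2. Proof of Theorem 1

Let $T$ be a tournament and let $W\subseteq V(T)$. In the proof, $W$ will be the set of unused vertices. For any vertices $u,v$ of $T$, whether in $W$ or not, put
$$N(v)=\{x\in W: v\to x\},\qquad d(v)=|N(v)|,$$
$$\rho(u,v)=\max\bigl\{|N(u)\setminus N(v)|,\ |N(v)\setminus N(u)|\bigr\}.$$
Every $x\in N(u)\setminus N(v)$ other than $v$ satisfies $u\to x\to v$. If $d(u)\ge d(v)$, then $|N(u)\setminus N(v)|=\rho(u,v)$. Hence
$$\text{if } d(u)\ge d(v), \text{ then at least } \rho(u,v)-1 \text{ vertices } x\in W \text{ satisfy } u\to x\to v. \tag{1}$$

**Lemma 3.** *For every $v\in V(T)$ and every integer $r\ge1$, at most $4r$ vertices $w\in W$ satisfy $\rho(v,w)\le r$.*

*Proof.* Split these vertices into the set $X$ of those in $N(v)$ and the set $Y$ of the rest.

If $X$ is nonempty, some $w\in X$ has at least $(|X|-1)/2$ in-neighbours in $X$. These in-neighbours, and $w$ itself, lie in $N(v)\setminus N(w)$. So $|X|\le2r-1$.

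If $Y$ is nonempty, some $w\in Y$ has at least $(|Y|-1)/2$ out-neighbours in $Y$. These lie in $N(w)\setminus N(v)$. So $|Y|\le 2r+1$. ∎

A *link* from $u$ to $v$ is a path $u\to x\to v$. A *$j$-frame* in $T$ is a list of $j$ distinct branch vertices, together with a set of links between them, such that:

- the middle vertices of the links are distinct, and none is a branch vertex;
- there is at most one link for each *ordered* pair of branch vertices;
- there is a link from $u$ to $v$ whenever $u$ precedes $v$ in the list.

Thus a $j$-frame is a copy of $H_j$, possibly with some backward links added. It has at most $j+j(j-1)=j^2$ vertices.

*Proof of Theorem 1.* Let $T$ have $5k^2$ vertices. A single vertex is a 1-frame, so it suffices to turn a $j$-frame with $1\le j<k$ into a $(j+1)$-frame.

**Step 1: saturate and sort.** Add links for as long as the result is still a $j$-frame. Let $W$ be the set of vertices now outside the frame. Define $N$, $d$ and $\rho$ using this $W$, which stays fixed through Steps 2 and 3.

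Re-sort the branch vertices so that $d$ is non-increasing, keeping tied vertices in their old order. We claim that the result is still a $j$-frame. Let $u$ precede $v$ in the new list.

- If $d(u)=d(v)$, then $u$ preceded $v$ in the old list, so the frame has a link from $u$ to $v$.
- If $d(u)>d(v)$, take $x\in N(u)\setminus N(v)$. This vertex is outside the frame, and $u\to x\to v$. Since this link could not be added, the frame already has a link from $u$ to $v$.

**Step 2: choose a new vertex.** We have $|W|\ge5k^2-j^2>4j^2$. By Lemma 3, for each of the $j$ branch vertices $v$, at most $4j$ vertices $w\in W$ satisfy $\rho(v,w)\le j$. Hence some $w\in W$ satisfies $\rho(v,w)\ge j+1$ for every branch vertex $v$.

**Step 3: insert it.** Insert $w$ into the list so that $d$ remains non-increasing. We need $j$ new links: one to $w$ from each earlier vertex, and one from $w$ to each later vertex. By (1), each of them has at least $j$ possible middle vertices in $W\setminus\{w\}$. Choosing distinct middle vertices greedily gives a $(j+1)$-frame. ∎

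## 3. Proof of Theorem 2

Since $A\setminus C\subseteq(A\setminus B)\cup(B\setminus C)$ for any sets $A,B,C$, the symmetric function $\rho$ satisfies the triangle inequality.

Let $T$ have $k^2+6k-6=(k-1)^2+8(k-1)+1$ vertices. Again we extend a $j$-frame with $1\le j<k$. Perform Step 1. The frame has at most $j^2$ vertices, so $|W|\ge8j+1$.

Replace Step 2 by the following. Each branch vertex $v$ in turn *marks* the eight still unmarked vertices $x\in W$ with the smallest values of $\rho(v,x)$, breaking ties arbitrarily. Let $w\in W$ be a vertex that is never marked. Name the branch vertices $u_1,\dots,u_j$ so that $\rho(u_1,w)\le\dots\le\rho(u_j,w)$; this does not change their order in the frame. We claim that
$$\rho(u_s,w)\ge s+1\qquad\text{for } 1\le s\le j. \tag{2}$$
Suppose that $\rho(u_s,w)\le s$, and let $x$ be marked by some $u_i$ with $i\le s$. Since $u_i$ chose $x$ while $w$ was available, $\rho(u_i,x)\le\rho(u_i,w)\le s$. The triangle inequality gives $\rho(w,x)\le2s$. Counting $w$ itself, we have found $8s+1$ vertices $x\in W$ with $\rho(w,x)\le2s$. This contradicts Lemma 3 and proves (2).

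Now forget the marks and insert $w$ into the list as in Step 3. By (1) and (2), the required link between $u_s$ and $w$ has at least $s$ possible middle vertices in $W\setminus\{w\}$. Choosing distinct middle vertices greedily in the order $s=1,\dots,j$ gives a $(j+1)$-frame. ∎

**Remark.** We now have $\binom{k+1}{2}\le\vec r(H_k)\le k^2+6k-6$. The remaining asymptotic factor of 2 is the space that our proof allows for backward links. We do not settle the question, raised in [1], of whether $\vec r(H_k)=(\tfrac12+o(1))k^2$.

## References

[1] N. Draganić, D. Munhá Correia, B. Sudakov and R. Yuster, *Ramsey number of 1-subdivisions of transitive tournaments*, J. Combin. Theory Ser. B **157** (2022), 176–183. arXiv:2110.06919.

[2] A. Girão, K. Popielarz and R. Snyder, *Subdivisions of digraphs in tournaments*, J. Combin. Theory Ser. B **146** (2021), 266–285. arXiv:1908.03733.

[3] J. Kim, H. Lee and J. Seo, *On 1-subdivisions of transitive tournaments*, Electron. J. Combin. **29**(1) (2022), #P1.51. arXiv:2110.05002.
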